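\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumitem}

\newtheorem{formula}{}[section]
\newtheorem{definition}[formula]{Definition}
\newtheorem{corollary}[formula]{Corollary}
\newtheorem{remark}[formula]{Remark}
\newtheorem{lemma}[formula]{Lemma}
\newtheorem{theorem}[formula]{Theorem}
\newtheorem{proposition}[formula]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\srk}{srk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Bil}{Bil}
\DeclareMathOperator{\WL}{\mathsf{WL}}

\begin{document}

\title{Sum-rank metric codes beyond the linear programming bound}
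\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the size of sum-rank metric codes with $t$ blocks of size $n\times m$ over $\F_q$. Just outside the Plotkin range our bound is $(1+o(1))q^mt$. It is asymptotically attained, and it is smaller than the optimum of Delsarte's linear program by an unbounded factor. At low rates we improve the best known exponent by a factor tending to $n$. We also determine the coherent closure of every Cartesian product of connected graphs, solving a problem of Abiad, Gavrilyuk, Khramova and Ponomarenko.
\end{abstract}

\maketitle

\section{Introduction}

A codeword in the sum-rank metric is a tuple of $t$ matrices over $\F_q$, and its weight is the total rank of these matrices. The metric arises in multi-shot network coding and contains the Hamming and rank metrics as extreme cases.

How large can a code with a given minimum distance be? Byrne, Gluesing-Luerssen and Ravagnani~\cite{BGR} gave a range of upper bounds, some specific to the sum-rank metric and others induced from the Hamming metric. An eigenvalue bound followed in~\cite{AKR}. Abiad, Gavrilyuk, Khramova and Ponomarenko~\cite{AGKP} then applied Delsarte's linear programming (LP) method~\cite{Del} to a direct product of bilinear forms schemes. Their bound was at least as good as all earlier ones in every instance they computed. Recently, a semidefinite programming (SDP) bound was shown by computation to improve on it in a number of instances~\cite{AKPZ}.

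These computations do not tell how far the LP bound is from the truth when $t$ grows. The Hamming metric suggests looking at distances that fall short of the Plotkin threshold by a small amount $j$. For binary codes of length $t$, McEliece obtained an LP bound of order $jt$ there (see~\cite[Chapter~17]{MS}), while Tiet\"av\"ainen~\cite{Tie} conjectured the order $t$ for $j=o(t^{1/3})$. Balla~\cite{Balla} proved the conjecture. Over an alphabet of prime power size $Q$, his bound is tight up to a factor $2(1-1/Q)$.

In this paper, we find the asymptotic maximum size of sum-rank metric codes just outside the Plotkin range. Let all blocks have size $n\times m$ with $n\le m$, let $Q=q^m$, and let the minimum distance be $n((1-1/Q)t-j)$. For $0\le j\le t^{o(1)}$ we prove that
\[
|\mC|\le(1+o(1))\,Qt,
\]
and the size $Qt$ is reached whenever $t\ge Q$ is a power of $q$ (Theorem~\ref{thm:main}). In contrast, the optimum of the LP of~\cite{AGKP} is at least $(1-o(1))Q(Q-1)jt$ (Theorem~\ref{thm:LPlower}), and Balla's theorem induces the bound $(2+o(1))(Q-1)nt$. The proof has two steps. The first keeps one random linear combination of the rows of each block, and it removes the factor $n$. The same step improves the best known upper bound on the rate by a factor tending to $n$ at low rates (Corollary~\ref{cor:rate}). The second step is a new bound for spherical codes, which removes the factor $2(1-1/Q)$.

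We also settle the structural question behind the LP. The sum-rank metric graph is a Cartesian product, and in~\cite[Theorem~3.7]{AGKP} an eigenvalue condition is given under which the coherent closure of a Cartesian product is the direct product of the closures of its factors. Whether this holds for pairwise non-isomorphic bilinear forms graphs is~\cite[Problem~3.6]{AGKP}. Cai, Guo, Gavrilyuk and Ponomarenko~\cite{CGGP} obtained a decomposition for products that are closed under the $6$-dimensional Weisfeiler-Leman algorithm, and left that problem open. We compute the closure for arbitrary connected factors (Theorem~\ref{thm:WL}). This replaces the eigenvalue condition by a necessary and sufficient one and answers the problem affirmatively.

Section~\ref{sec:prelim} collects definitions and known results. The new bounds are proved in Section~\ref{sec:bounds}, and Section~\ref{sec:WL}, which is independent of it, treats coherent closures. In Section~\ref{sec:comp} we compare our bounds with the earlier ones.

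\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}
We write $I$ and $J$ for the identity and all-ones matrices, $\circ$ for the entrywise (Schur) product, and $\wt$ for the Hamming weight. Graphs are finite and simple and have at least two vertices. If $\Gamma_1,\Gamma_2$ have adjacency matrices $A_1,A_2$, their \textbf{Cartesian product} $\Gamma_1\Box\Gamma_2$ is the graph with adjacency matrix $A_1\otimes I+I\otimes A_2$.

\subsection{The sum-rank metric}
Let $q$ be a prime power and let $1\le n_i\le m_i$ for $1\le i\le t$.

\begin{definition}
For $X=(X_1,\dots,X_t)\in\F_q^{n_1\times m_1}\times\dots\times\F_q^{n_t\times m_t}$, put $\srk(X)=\sum_i\rk(X_i)$. The \emph{\textbf{sum-rank distance}} of $X$ and $Y$ is $\srk(X-Y)$. The \emph{\textbf{sum-rank metric graph}} joins the tuples at distance $1$.
\end{definition}

For $t=1$ this is the \textbf{bilinear forms graph} $\Bil_q(n,m)$. It is distance-regular of diameter $n$, and two vertices at distance $2$ have $q(q+1)$ common neighbors~\cite[Section~9.5]{BCN}. In general the sum-rank metric graph is the Cartesian product of the graphs $\Bil_q(n_i,m_i)$.

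Except in Section~\ref{sec:WL}, all blocks have the same size $n\times m$. The numbers $q,n,m$ are fixed, implied constants may depend on them, and
\[
Q=q^m,\qquad \theta=1-1/Q.
\]
We identify $\F_q^m$ with $\F_Q$. For real $d>0$, let $\sA(t,d)$ be the largest size of a subset of $(\F_q^{n\times m})^t$ with all sum-rank distances at least $d$. Let $\sA_Q(t,d)$ be the same quantity for the Hamming metric on $\F_Q^t$.

\subsection{Delsarte's linear programming bound}
For a real function $a$ on a finite abelian group and a character $\psi$, put $\widehat a(\psi)=\sum_Xa(X)\psi(X)$. Let $\LP(t,d)$ be the optimum of the following program on $(\F_q^{n\times m})^t$:
\begin{equation}\label{eq:LP}
\boxed{
\begin{array}{lll}
\text{maximize}&\sum_X a(X)&\\
\text{subject to}&a\ge0,\quad \widehat a\ge0,&\\
&a(0)=1,&\\
&a(X)=0,&0<\srk(X)<d.
\end{array}}
\end{equation}
Averaging over $(\GL_n(q)\times\GL_m(q))^t$ makes $a(X)$ depend only on the ranks of the blocks. Hence $\LP(t,d)$ is exactly the upper bound on $\sA(t,d)$ introduced in~\cite{AGKP}.

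Let $\LP_Q(t,d)$ be the corresponding optimum for the Hamming metric on $\F_Q^t$. By LP duality~\cite{Del}, it equals the minimum of $f(0)$ over all real functions $f=\sum_\psi f_\psi\psi$ such that
\begin{equation}\label{eq:dual}
f_\psi\ge0\ \text{ for all }\psi,\qquad f_{1}=1,\qquad f(y)\le0\ \text{ whenever }\wt(y)\ge d.
\end{equation}

\subsection{Coding theory bounds}
Reading every row of every block as a symbol of $\F_Q$ gives the \textbf{induced bound} of~\cite{BGR}:
\begin{equation}\label{eq:induced}
\sA(t,d)\le\sA_Q(nt,d).
\end{equation}
Define the \textbf{rates}
\[
R(\delta)=\limsup_{t\to\infty}\frac{\log_q\sA(t,\delta nt)}t,\qquad
R_Q(\delta)=\limsup_{t\to\infty}\frac{\log_q\sA_Q(t,\delta t)}t.
\]
Then Eq.~\eqref{eq:induced} gives $R(\delta)\le nR_Q(\delta)$. We need two results on the Hamming metric.

\begin{theorem}[see~\cite{Balla}]\label{thm:balla}
If $0\le j=o(t^{1/3})$, then $\sA_Q(t,\theta t-j)\le(2+o(1))(Q-1)t$.
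\end{theorem}

\begin{theorem}[see~\cite{MRRW,DL}]\label{thm:mrrw}
Let $0<\delta<\theta$ and $\gamma=\frac1Q\bigl(\sqrt{(Q-1)(1-\delta)}-\sqrt\delta\bigr)^2$. Then
\[
\limsup_{t\to\infty}\frac{\log_q\LP_Q(t,\delta t)}t\le\gamma\log_q\frac{Q-1}{\gamma}+(1-\gamma)\log_q\frac1{1-\gamma}.
\]
For $\delta=\theta-\eps$ and $\eps\to0$, the right-hand side is $\bigl(\frac{Q^2}{2(Q-1)}+o(1)\bigr)\eps^2\log_q\frac1\eps$.
\end{theorem}

\subsection{Coherent algebras and algebraic groups}\label{ssec:groups}
The \textbf{coherent algebra} $\cA(\Gamma)$ of a graph with adjacency matrix $A$ is the smallest complex matrix space that contains $I,J,A$ and is closed under the matrix product, the Schur product and transposition. Its minimal Schur idempotents are the adjacency matrices of the relations of the \textbf{coherent closure} $\WL(\Gamma)$. The direct product $\WL(\Gamma_1)\otimes\WL(\Gamma_2)$ has the algebra $\cA(\Gamma_1)\otimes\cA(\Gamma_2)$, which contains $\cA(\Gamma_1\Box\Gamma_2)$.

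We use standard facts on complex linear algebraic groups~\cite{Hum}, with the Zariski topology. A non-empty closed subsemigroup is a subgroup, and closed connected subgroups generate a closed connected subgroup. We write $S^kU$ for the space of symmetric tensors in $U^{\otimes k}$.

\begin{proposition}\label{prop:orbit}
Let $K\le\GL(W)$, $\dim W\ge2$, be a closed connected irreducible group containing the scalars. Let $V\ne\{0\}$ be an irreducible closed $K$-invariant subset of $W$ whose dimension is that of a maximal torus of $K$. Then $W=\bigotimes_iS^{k_i}U_i$ with $k_i\ge1$ and $\dim U_i\ge2$, the group $K$ is the image of $\prod_i\GL(U_i)$, and $V=\{\bigotimes_iu_i^{\otimes k_i}: u_i\in U_i\}$.
\end{proposition}

\begin{proof}
The group $K$ is reductive and its center consists of the scalars. So the ranks of its simple factors add up to $\dim\PP(V)$. The variety $\PP(V)$ contains the orbit $Y$ of the highest weight line, which is a product of flag varieties of positive dimension, one for each simple factor. The dimension of such a flag variety is at least the number of positive roots involving a certain simple root. In rank $\ell$ this number is at least $\ell$, with equality only for an end node in type $A_\ell$. Hence $Y=\PP(V)$ and each factor of $Y$ is a projective space $\PP(U_i)$ under $\mathrm{SL}(U_i)$. The highest weight is then that of $\bigotimes_iS^{k_i}U_i$.
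\end{proof}

\section{Bounds for codes with large minimum distance}\label{sec:bounds}

In this section we first replace the length $nt$ in Eq.~\eqref{eq:induced} by $t$, at a small cost in distance. We then bound the resulting Hamming codes, and finally estimate the optimum of the LP~\eqref{eq:LP} from below.

\subsection{Reduction to the Hamming metric}
Choose non-zero row vectors $v_1,\dots,v_t\in\F_q^n$ independently and uniformly, and define the additive map
\[
\pi\colon(\F_q^{n\times m})^t\to\F_Q^t,\qquad \pi(X)=(v_1X_1,\dots,v_tX_t).
\]

\begin{lemma}\label{l:moment}
For every $X$, the expectation of $q^{\srk(X)-n\wt(\pi(X))}$ equals $1$. Consequently, if $\srk(X)\ge nh+s$, then $\wt(\pi(X))<h$ has probability at most $q^{-s}$.
\end{lemma}

\begin{proof}
By independence it suffices to treat one block, say of rank $r$. Its image is zero with probability $p=(q^{n-r}-1)/(q^n-1)$, so the expectation is
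\[
q^r\bigl(q^{-n}+p(1-q^{-n})\bigr)=q^{r-n}\bigl(1+q^{n-r}-1\bigr)=1.
\]
The second claim is Markov's inequality.
\end{proof}

The first inequality in the next theorem comes from a well-known concatenation, see, \emph{e.g.},~\cite{CQC}. The second is a near converse to it.

\begin{theorem}\label{thm:reduction}
Let $0<h\le t$ and $\sA_Q(t,h)<q^s$. Then
\[
\sA(t,nh)\ge\sA_Q(t,h)\qquad\text{and}\qquad
\sA(t,nh+s)\le\frac{\sA_Q(t,h)}{1-q^{-s}\sA_Q(t,h)}.
\]
The same holds with $\LP,\LP_Q$ in place of $\sA,\sA_Q$ throughout.
\end{theorem}

\begin{proof}
Fix $b_1,\dots,b_n\in\F_Q$ linearly independent over $\F_q$. For $y\in\F_Q\setminus\{0\}$, the matrix with rows $b_1y,\dots,b_ny$ has rank $n$. Applying this in each coordinate gives an injective additive map $\iota$ with $\srk(\iota(y))=n\wt(y)$, which proves the first inequality. Transporting a feasible function $a$ along $\iota$ gives a function with the same sum and with Fourier coefficients $\widehat a(\psi\iota)\ge0$. This proves the LP version.

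Let $\mC$ be a code of size $M$ and minimum distance at least $nh+s$. Join distinct $X,Y\in\mC$ if $\wt(\pi(X-Y))<h$. By Lemma~\ref{l:moment}, for some $\pi$ this graph has average degree at most $Mq^{-s}$. By Tur\'an's theorem it has an independent set of size at least $M/(1+Mq^{-s})$. The map $\pi$ sends that set injectively to a code with Hamming distance at least $h$. Thus $M\le\sA_Q(t,h)(1+Mq^{-s})$, which rearranges to the second inequality.

Finally, let $a$ be feasible for the LP~\eqref{eq:LP} with $d=nh+s$ and sum $M$. Let $f$ be optimal in Eq.~\eqref{eq:dual} for the distance $h$. Each $\psi\pi$ is a character, so
\[
M\le\sum_\psi f_\psi\,\widehat a(\psi\pi)=\sum_Xa(X)f(\pi(X)).
\]
We have $f\le f(0)$ everywhere, and $f\le0$ on words of weight at least $h$. Taking expectations and using Lemma~\ref{l:moment}, we get $M\le f(0)(1+Mq^{-s})$, as required.
\end{proof}

\begin{corollary}\label{cor:rate}
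For all sufficiently small $\eps>0$,
\[
R_Q(\theta-\eps)\le R(\theta-\eps)\le R_Q(\theta-\eps-\eps^{3/2}).
\]
In particular, $R(\theta-\eps)\le\bigl(\frac{Q^2}{2(Q-1)}+o(1)\bigr)\eps^2\log_q\frac1\eps$ as $\eps\to0$. The same holds for the rates defined by $\LP$ and $\LP_Q$.
\end{corollary}

\begin{proof}
The lower bound is the first part of Theorem~\ref{thm:reduction}. For the upper bound take $h=(\theta-\eps-\eps^{3/2})t$ and $s=n\eps^{3/2}t$. Since $\eps^2\log(1/\eps)=o(\eps^{3/2})$, Theorem~\ref{thm:mrrw} gives $\sA_Q(t,h)\le\LP_Q(t,h)\le q^s/2$ for small $\eps$ and large $t$. Hence $\sA(t,(\theta-\eps)nt)\le2\sA_Q(t,h)$, and likewise for $\LP$.
\end{proof}

\subsection{A bound for spherical codes}
As in~\cite{Balla}, we view a Hamming code as a set of unit vectors. Unlike there, we also use the lower bound $-1/(Q-1)$ on their inner products. The problem becomes one of bounding the multiplicity of the second eigenvalue of a non-negative matrix. The idea of attacking such a problem by combining closed walks with interlacing is due to Jiang, Tidor, Yao, Zhang and Zhao~\cite{JTYZZ}. Here we delete one index at a time, which counts each closed walk as often as it has distinct vertices.

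\begin{theorem}\label{thm:sphere}
For every integer $Q\ge2$ and every $\eps>0$ there is $c>0$ such that the following holds for all large $M$. If $M$ unit vectors in $\mathbb R^r$ have all pairwise inner products in $[-\frac1{Q-1},M^{c-1}]$, then $r\ge(1-\frac1Q-\eps)M$.
\end{theorem}

\begin{proof}
Put $\beta=1/(Q-1)$ and $\kappa=1-\beta/4$. Fix an odd integer $k>Q^2$ so large that
\[
\eta:=4(Q^2+1)k^{Q^2}\kappa^{k-Q^2}\qquad\text{satisfies}\qquad\eta+2^{-k}<\eps.
\]
Let $c=1/(k+1)$, $\alpha=M^{c-1}$ and $\Lambda=1+\alpha M$. Then $\Lambda^k=o(M)$.

Let $G$ be the Gram matrix of the vectors and put $B=I+\alpha J-G$. The diagonal entries of $B$ equal $\alpha$, and the others lie in $[0,\beta+\alpha]$. Since $G$ is positive semidefinite, the largest eigenvalue of $B$ is at most $\Lambda$ and all others are at most $1$. Vectors in $\ker G\cap\ker J$ are fixed by $B$, so $1$ is an eigenvalue of multiplicity at least $M-r-1$. Let $T=(I+B)/2$ have eigenvalues $\tau_1\ge\dots\ge\tau_M$. Then $\tau_1\le\Lambda$ and $\tau_2\le1$.

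We first bound $\tr T^k$ from below. As $\tr B^k\ge0$ and $k$ is odd, the negative eigenvalues $\lambda$ of $B$ satisfy $\sum|\lambda|^k\le M+\Lambda^k$. If $(1+\lambda)/2$ is negative, its absolute value is at most $|\lambda|/2$. Therefore
\begin{equation}\label{eq:lower}
\tr T^k\ge M-r-1-2^{-k}(M+\Lambda^k).
\end{equation}

A closed walk is a sequence $w=(i_0,\dots,i_k)$ of indices with $i_k=i_0$. Its weight is $T(w)=\prod_lT_{i_{l-1}i_l}\ge0$, and $|w|$ denotes the number of distinct indices in it. Thus $\tr T^k=\sum_wT(w)$. We claim that
\begin{equation}\label{eq:range}
\sum_w|w|\,T(w)\le M+2k\Lambda^k.
\end{equation}
Let $T_{(i)}$ be $T$ with row and column $i$ deleted, and let $\sigma_1\ge\dots\ge\sigma_{M-1}$ be its eigenvalues. The walks visiting $i$ have total weight $\tr T^k-\tr T_{(i)}^k$. Interlacing gives $\sigma_l\ge\tau_{l+1}$. Since $k$ is odd,
\[
\tr T^k-\tr T_{(i)}^k\le\tau_1^k-\sigma_1^k+\tau_2^k\le\tau_1^k-\sigma_1^k+1.
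\]
Let $u$ be a unit eigenvector of $T$ for $\tau_1$, and let $u'$ be $u$ with its $i$-th entry deleted. As $\sigma_1\ge0$ and $\|u'\|\le1$,
\[
\sigma_1\ge u'^{\top}T_{(i)}u'=\tau_1-2\tau_1u_i^2+T_{ii}u_i^2\ge\tau_1(1-2u_i^2).
\]
Hence $\tau_1^k-\sigma_1^k\le k\tau_1^{k-1}(\tau_1-\sigma_1)\le2k\Lambda^ku_i^2$. Summing over $i$ proves Eq.~\eqref{eq:range}.

Next we show that walks with few vertices have small total weight:
\begin{equation}\label{eq:small}
\sum_{|w|<Q}T(w)\le\eta M.
\end{equation}
If $U$ is a set of at most $Q-1$ indices, the row sums of $T$ restricted to $U$ are at most
\[
\tfrac12\bigl(1+\alpha+(Q-2)(\beta+\alpha)\bigr)=1-\tfrac\beta2+\tfrac{(Q-1)\alpha}2\le\kappa
\]
for large $M$. So the closed walks of length $l$ inside $U$ from a given index have total weight at most $\kappa^l$.

Given $w$ with $|w|<Q$, cut it at the first visit to each of its vertices, and erase loops in each of the $|w|$ pieces until it is a path. The result is a closed walk $w'$ of some length $\ell\le Q^2$ with the same vertex set $U$. We recover $w$ by inserting a closed walk inside $U$, possibly of length $0$, at each of the $\ell+1$ positions of $w'$. The lengths of the inserted walks add up to $k-\ell$ and can be chosen in $\binom k\ell\le k^\ell$ ways. Thus the walks that yield a given $w'$ have total weight at most $T(w')k^\ell\kappa^{k-\ell}$, and
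\[
\sum_{|w|<Q}T(w)\le\sum_{\ell=0}^{Q^2}k^\ell\kappa^{k-\ell}\tr T^\ell.
\]
For odd $\ell\le k$ we have $\tr T^\ell\le M+\Lambda^\ell\le2M$. For even $\ell<k$ we have $\tr T^\ell\le2\tr T^{\ell+1}\le4M$, because $T$ is non-negative and $T_{ii}\ge1/2$. This proves Eq.~\eqref{eq:small}.

By Eqs.~\eqref{eq:range} and~\eqref{eq:small}, $\tr T^k\le(M+2k\Lambda^k)/Q+\eta M$. Comparing with Eq.~\eqref{eq:lower} gives $M-r\le(1/Q+\eta+2^{-k}+o(1))M$, and the theorem follows.
\end{proof}

\subsection{Codes just outside the Plotkin range}
We can now prove our main bound.

\begin{theorem}\label{thm:main}
Fix $q$ and $n\le m$. The following hold.
\begin{enumerate}[label=(\roman*)]
\item For every $\eps>0$ there is $c>0$ such that $\sA(t,n(\theta t-t^c))\le(Q+\eps)t$ for all large $t$.
\item If $0\le j=o(t^{1/3})$, then $\sA(t,n(\theta t-j))\le(2+o(1))(Q-1)t$.
\item If $0\le j\le t^{o(1)}$ and $t$ runs through the powers of $q$, then
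\[
\sA(t,n(\theta t-j))=(1+o(1))\,Qt.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Given $j$, put $s=2\log_qt$ and $h=\theta t-j-s$. Then $nh+s\le n(\theta t-j)$. If $\sA_Q(t,h)=O(t)$, Theorem~\ref{thm:reduction} gives
\begin{equation}\label{eq:transfer}
\sA(t,n(\theta t-j))\le(1+O(1/t))\,\sA_Q(t,h).
\end{equation}
Together with Theorem~\ref{thm:balla}, this proves (ii).

For (i), choose $\eps'>0$ with $(\theta-\eps')(Q+\eps/2)>Q-1$. Let $c'$ be the constant of Theorem~\ref{thm:sphere} for $\eps'$, and put $c=c'/2$ and $j=t^c$. Suppose that some code in $\F_Q^t$ with Hamming distance at least $h$ has $M=\lceil(Q+\eps/2)t\rceil$ words. Replace the symbols by the $Q$ unit vectors of a regular simplex in $\mathbb R^{Q-1}$ and divide by $\sqrt t$. The words become unit vectors in $\mathbb R^{(Q-1)t}$, and $x\ne y$ have inner product
\[
1-\frac{\wt(x-y)}{\theta t}\in\Bigl[-\frac1{Q-1},\ \frac{j+s}{\theta t}\Bigr].
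\]
For large $t$ the right endpoint is at most $M^{c'-1}$. Theorem~\ref{thm:sphere} gives $(Q-1)t\ge(\theta-\eps')M$, a contradiction. So $\sA_Q(t,h)<(Q+\eps/2)t$, and (i) follows from Eq.~\eqref{eq:transfer}.

The upper bound in (iii) follows from (i). For the lower bound we use a classical generalized Hadamard code. Let $t\ge Q$ be a power of $q$ and let $\varphi\colon\F_t\to\F_Q$ be $\F_q$-linear and surjective. The $Qt$ words $(\varphi(ax)+b)_{x\in\F_t}$, with $a\in\F_t$ and $b\in\F_Q$, have pairwise distances $\theta t$ or $t$. Hence $\sA(t,n\theta t)\ge Qt$ by Theorem~\ref{thm:reduction}.
\end{proof}

\subsection{The optimum of the linear program}
To show that Theorem~\ref{thm:main} is out of reach of the LP~\eqref{eq:LP}, we construct a feasible solution with a large sum. Note that $Q\ge3$ excludes only the binary Hamming metric.

\begin{theorem}\label{thm:LPlower}
Let $Q\ge3$ and $1\le j\le t^{1/3}$, where $h=\theta t-j$ is an integer. Then, uniformly in $j$,
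\[
\LP(t,n(\theta t-j))\ge(1-o(1))\,Q(Q-1)jt.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:reduction} it suffices to bound $\LP_Q(t,h)$ from below. Fix $\gamma$ with $\theta\le\gamma<1$ and put
\[
M=\gamma^3Q(Q-1)jt,\qquad\rho=\frac1{\gamma Qj}\le\frac1{Q-1},\qquad N=\frac\gamma{\rho^3}\le Q^3t.
\]
Let $\mu$ be the uniform distribution on the words of weight $h$ in $\F_Q^t$. Let $\nu$ be the product distribution in which a coordinate takes each non-zero value with probability $(1+\rho)/Q$. Let $\nu'$ agree with $\nu$ on words of weight at least $h$ and vanish elsewhere. Consider
\[
a=\mathbf 1_{\{0\}}+M\mu+N\nu'.
\]
Its sum is at least $M$, and only the constraint $\widehat a\ge0$ needs checking.

Let $\psi$ be a character that is non-trivial in exactly $k\ge1$ coordinates. Then $\widehat\nu(\psi)=(-\rho)^k$. The mean weight under $\nu$ is $\theta(1+\rho)t$, so by Hoeffding's inequality $\nu-\nu'$ has mass at most $\exp(-2\theta^2\rho^2t)=\exp(-\Omega(t^{1/3}))$. Writing $P_k=\widehat\mu(\psi)$, we obtain, uniformly in $k$,
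\begin{equation}\label{eq:fourier}
\widehat a(\psi)=1+MP_k+N(-\rho)^k+o(1).
\end{equation}
Here $P_k=K_k(h)/v_k$, where $K_k$ is the Krawtchouk polynomial and $v_k=\binom tk(Q-1)^k$. The Krawtchouk recurrence reads
\[
(Q-1)(t-k)P_{k+1}=\bigl(Qj-(Q-2)k\bigr)P_k-kP_{k-1},\qquad P_0=1.
\]
Since $j^2=o(t)$, it gives
\[
P_1=\frac{Qj}{(Q-1)t},\qquad P_2=-\frac{1+o(1)}{(Q-1)t},\qquad P_3=O(j/t^2).
\]
By Parseval's identity and Stirling's formula, $\sum_kv_kP_k^2=Q^t/v_h=O(\sqrt t)$. The sequence $v_k$ is unimodal and $Q\ge3$, so $v_k\ge\min(v_4,v_t)=\Omega(t^4)$ for $4\le k\le t$. Thus $P_k=O(t^{-7/4})$ for these $k$. As $M=O(jt)$, we conclude that $MP_k=o(1)$ uniformly for $k\ge3$.

Now we evaluate Eq.~\eqref{eq:fourier}. For $k=1$ we have $MP_1=\gamma^3Q^2j^2=N\rho$. For $k=2$ we have $MP_2+N\rho^2=\gamma^2Qj(1-\gamma-o(1))>0$. For $k\ge3$ we have $N\rho^k\le\gamma$. In all cases $\widehat a(\psi)\ge1-\gamma-o(1)>0$. So $a$ is feasible for large $t$, and letting $\gamma\to1$ finishes the proof.
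\end{proof}

\section{The coherent closure of a Cartesian product}\label{sec:WL}

The closure of a Cartesian product is smaller than the direct product of the closures when two factors are isomorphic. The Doob graphs show that this also happens when the factors have no Cartesian factor in common~\cite{AGKP}. We therefore factorize the coherent algebra instead of the graph.

\subsection{Prime algebras}
A \textbf{marked algebra} is a finite-dimensional complex vector space $U$ with a distinguished element $A$ and two associative bilinear products $xy$ and $x\circ y$, with units $I$ and $J$. Isomorphisms preserve both products and $A$. The algebra $\cA(\Gamma)$ is marked by the adjacency matrix. A tensor product of marked algebras is marked by $A\otimes I+I\otimes A$, and $S^kU$ is a marked subalgebra of $U^{\otimes k}$.

A \textbf{term} is an expression $F$ built from exponentials $e^{z_1A},\dots,e^{z_pA}$, $z_i\in\C$, by means of the two products. The exponentials refer to the first product. Forgetting the values of the $z_i$ gives the \textbf{shape} of $F$. Terms are a variant of the homomorphism counts that describe the Weisfeiler-Leman algorithm~\cite{Dv}. The advantage of exponentials is that the value $F(U)\in U$ of a term is multiplicative:
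\begin{equation}\label{eq:mult}
F(U\otimes U')=F(U)\otimes F(U'),\qquad F(S^kU)=F(U)^{\otimes k}.
\end{equation}
Let $V(U)$ be the Zariski closure of the set of scalar multiples of all values $F(U)$.

\begin{definition}
A marked algebra $U$ is \emph{\textbf{prime}} if $\dim U\ge2$, the product $\circ$ is coordinatewise in some basis, $I\circ I=I$, $A\circ I=0$, and $V(U)=U$.
\end{definition}

In a prime, $A$ is not a multiple of $I$, since otherwise every $F(U)$ would be.

\begin{lemma}\label{l:factor}
Let $\Gamma$ be connected, $\cA=\cA(\Gamma)$ and $V=V(\cA)$. Then $V$ spans $\cA$, and there are pairwise non-isomorphic primes $U_i$, integers $k_i\ge1$, and an isomorphism of marked algebras
\[
\cA\cong\bigotimes_iS^{k_i}U_i\qquad\text{under which}\qquad V=\Bigl\{\bigotimes_iu_i^{\otimes k_i}:u_i\in U_i\Bigr\}.
\]
The invertible left, right and Schur multiplications by elements of $V$ generate the image of $\prod_i\GL(U_i)$ in $\GL(\cA)$.
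\end{lemma}

\begin{proof}
The set $V$ is closed under both products and transposition. Its span contains $I$ and the derivative $A$ of $e^{zA}$ at $0$. As $\Gamma$ is connected, all entries of $e^A$ are positive, so $J$ is a linear combination of positive Schur powers of $e^A$. Hence $V$ spans $\cA$.

The terms of one shape depend holomorphically on their parameters. So the closure of their scalar multiples is irreducible, and it contains $I$. The closed set belonging to a product of two shapes contains the sets of both. A set of the largest dimension therefore contains all the others, and $V$ is irreducible.

Let $T$ be the set of Schur invertible elements of $V$, and $H$ the set of invertible matrices in $V$. Both are open and dense in $V$, and both are closed subsemigroups of the respective unit groups. So $T$ is a torus of dimension $\dim V$, and $H$ is a connected group. We identify $T$ with its action on $\cA$ by Schur multiplication. Let $K$ be the closed connected group generated by $T$ and by the left and right multiplications by $H$. It contains the scalars and preserves $V$.

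A non-zero $K$-invariant subspace is a two-sided ideal for both products. It contains a non-zero $(0,1)$-matrix $X$, hence the positive multiple $JXJ$ of $J$, hence everything. So $K$ is irreducible. If $g\in K$ centralizes $T$, then $g(x)=x\circ g(J)$ for all $x\in\cA$. As $g(J)\in V$, this gives $g\in T$. Thus $T$ is a maximal torus. Proposition~\ref{prop:orbit} now gives the stated forms of $V$ and $K$, and of $\cA$ as a vector space. It remains to define the products and the element $A$ on each $U_i$. Put $G=\prod_i\GL(U_i)$.

Choose bases of the $U_i$ such that $T$ is the image of the diagonal subgroup of $G$. Write $J=\bigotimes_iJ_i^{\otimes k_i}$. Since the $T$-orbit of $J$ spans $\cA$, no coordinate of $J_i$ vanishes. Rescale the bases to make all these coordinates $1$, and let $\circ$ be the coordinatewise product on $U_i$. The induced product on $\cA$ and the Schur product both satisfy $g(J)\circ y=g(y)$ for $g\in T$, so they coincide. Next write $I=\bigotimes_iI_i^{\otimes k_i}$. From $I\circ I=I$ we get $I_i\circ I_i=c_iI_i$ with $\prod_ic_i^{k_i}=1$. Replacing $I_i$ by $I_i/c_i$, we may assume that $I_i\circ I_i=I_i$.

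Let $L,R\le G$ be the identity components of the preimages of the groups of left and right multiplications by $H$. A commutator of elements of $L$ and $R$ acts trivially on $\cA$, so it is a tuple of scalar matrices of determinant $1$. There are finitely many such tuples, so $L$ and $R$ commute by connectedness. Let $L_i,R_i\le\GL(U_i)$ be their projections. Since $H$ is dense in $V$, both $L_iI_i$ and $R_iI_i$ span $U_i$. The map $b\mapsto bI_i$ from the algebra spanned by $L_i$ to $U_i$ is therefore surjective. It is injective because $bI_i=0$ implies $bR_iI_i=0$. We use it to transport the product of that algebra to $U_i$. The induced product on $\cA$ and the matrix product both satisfy $g(I)y=g(y)$ for $g\in L$, so they coincide.

The matrix $A$ is tangent to $V$ at $I$. Hence there are $A_i\in U_i$ such that
\begin{equation}\label{eq:tangent}
A=\sum_pA^{(p)},
\end{equation}
where $p$ runs over the $\sum_ik_i$ tensor positions, and $A^{(p)}$ arises from $I$ by changing the factor $I_i$ in position $p$ to $A_i$. A sum of this form vanishes exactly when $A_i=c_iI_i$ with $\sum_ik_ic_i=0$. So $A\circ I=0$ gives $A_i\circ I_i=c_iI_i$ with $\sum_ik_ic_i=0$. Replacing $A_i$ by $A_i-c_iI_i$, we get $A_i\circ I_i=0$.

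We now have an isomorphism of marked algebras. By Eq.~\eqref{eq:mult}, the points $([F(U_i)])_i$ with $F(\cA)\ne0$ are dense in $\PP(V)=\prod_i\PP(U_i)$. Hence each $U_i$ is prime. No two are isomorphic, as an isomorphism sends $F(U_i)$ to $F(U_{i'})$ for every $F$.
\end{proof}

For each connected graph $\Gamma$ we fix such a decomposition and call the $U_i$ the \textbf{primes of $\Gamma$}. We put $k_\Gamma(U)=k_i$ if $U\cong U_i$, and $k_\Gamma(U)=0$ for all other primes $U$.

\subsection{The product formula}

\begin{theorem}\label{thm:WL}
Let $\Gamma=\Gamma_1\Box\cdots\Box\Gamma_t$ with all factors connected. Then
\[
\cA(\Gamma)\cong\bigotimes_US^{\,k_{\Gamma_1}(U)+\dots+k_{\Gamma_t}(U)}U,
\]
where $U$ runs over the isomorphism classes of primes. In particular,
\[
\WL(\Gamma)=\WL(\Gamma_1)\otimes\dots\otimes\WL(\Gamma_t)
\]
if and only if no two of $\Gamma_1,\dots,\Gamma_t$ have a prime in common.
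\end{theorem}

\begin{proof}
Concatenating the decompositions of the factors gives
\[
\cA(\Gamma)\subseteq\cA(\Gamma_1)\otimes\dots\otimes\cA(\Gamma_t)=\bigotimes_iS^{k_i}U_i,
\]
where the $U_i$ may now repeat. Let $W_b$ be the primes of $\Gamma$ and $V=V(\cA(\Gamma))$. By Eq.~\eqref{eq:mult}, every element of $V$ has the form $\bigotimes_iu_i^{\otimes k_i}$. Sending it to $[u_i]$ defines a morphism
\[
\varphi_i\colon\prod_b\PP(W_b)=\PP(V)\to\PP(U_i).
\]
Its image is closed and contains $[F(U_i)]$ for generic terms of each shape, so $\varphi_i$ is surjective. We claim that $U_i$ is isomorphic to some $W_b$.

Both products act factorwise on $V$. So the invertible multiplications in Lemma~\ref{l:factor}, and with them all of $\prod_b\PGL(W_b)$, permute the fibres of $\varphi_i$. Suppose that two points of one fibre differ in coordinate $b$. Applying an element of $\PGL(W_b)$ that fixes the first and moves the second, we find two points of this fibre that differ only in coordinate $b$. By $2$-transitivity, $\varphi_i$ does not depend on that coordinate. It follows that $\varphi_i$ is a projection onto a subproduct followed by a bijective morphism. The latter is an isomorphism by Zariski's main theorem. A projective space is not a product of two or more projective spaces of positive dimension, so $\varphi_i$ is induced by a linear bijection $f\colon W_b\to U_i$ for a single $b$.

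The map $f$ preserves $I$, $J$, $e^{zA}$ and all non-zero products up to scalars. Scale it so that $f(J)=J$. If $x$ is $\circ$-invertible, the injective linear maps $y\mapsto f(x\circ y)$ and $y\mapsto f(x)\circ f(y)$ are proportional at each point and agree at $J$. So they are equal, and by density $f$ preserves $\circ$. Since $I$ is a $\circ$-idempotent, $f(I)=I$. The same argument now shows that $f$ preserves the first product. Differentiating $f(e^{zA})\in\C e^{zA}$ at $0$ gives $f(A)-A\in\C I$, and taking the $\circ$-product with $I$ gives $f(A)=A$. This proves the claim.

Identify each $U_i$ with the corresponding $W_b$, and let $l_b$ be the sum of the $k_i$ with $U_i\cong W_b$. Then $\cA(\Gamma)$ is spanned by the tensors $\bigotimes_bF(W_b)^{\otimes l_b}$. The points $([F(W_b)])_b$ are dense in $\prod_b\PP(W_b)$, so this span is $\bigotimes_bS^{l_b}W_b$, as stated. The last assertion follows because $S^{k+l}U$ is a proper subspace of $S^kU\otimes S^lU$ whenever $k,l\ge1$ and $\dim U\ge2$.
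\end{proof}

\begin{remark}
Let $U$ be a common prime of $\Gamma_1$ and $\Gamma_2$. Its element $A$ is not scalar, and it is diagonalizable because the adjacency matrices are. So it has eigenvalues $\lambda\ne\mu$. By Eq.~\eqref{eq:tangent}, $\lambda-\mu$ is a difference of eigenvalues in both graphs, and hence two sums of eigenvalues coincide. Thus Theorem~\ref{thm:WL} contains~\cite[Theorem~3.7]{AGKP} for connected graphs. Connectedness is needed in both statements: the closure of $K_2\Box2K_1=2K_2$ has rank $3$, whereas the direct product has rank $4$.
\end{remark}

\subsection{Sum-rank metric graphs}
The following test for primality suffices for our application.

\begin{lemma}\label{l:prime}
Let $\Gamma$ be connected. If no two vertices at distance $2$ have exactly two common neighbors, then $\cA(\Gamma)$ is prime, and it is the only prime of $\Gamma$, with exponent $1$.
\end{lemma}

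\begin{proof}
Suppose that Eq.~\eqref{eq:tangent} has at least two summands. From $A\circ A=A$ and $A_i\circ I_i=0$ we see that each $A_i$ is a non-zero $\circ$-idempotent. Hence $D=\sum_{p<p'}A^{(p)}A^{(p')}$ is a non-zero $(0,1)$-matrix in $\cA(\Gamma)$ with $D\circ I=D\circ A=0$. Since $A^2=\sum_p(A^{(p)})^2+2D$, we also have $D\circ A^2=2D$. Any pair in the support of $D$ contradicts the assumption.
\end{proof}

\begin{corollary}\label{cor:srk}
Let $\Gamma$ be a sum-rank metric graph with $t_s$ blocks of size $n_s\times m_s$, where the sizes $(n_s,m_s)$ are distinct. Then the relation of $\WL(\Gamma)$ containing $(X,Y)$ records exactly the number of blocks of $X-Y$ of each size and each rank. Thus $\WL(\Gamma)$ has rank $\prod_s\binom{t_s+n_s}{n_s}$. It is the direct product of the bilinear forms schemes if and only if all $t_s=1$, so~\cite[Problem~3.6]{AGKP} has an affirmative answer.
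\end{corollary}

\begin{proof}
By Lemma~\ref{l:prime}, the algebras $\cA(\Bil_q(n_s,m_s))$ are prime. They are pairwise non-isomorphic, since the dimension is $n_s+1$ and $J^2=q^{n_sm_s}J$. Now apply Theorem~\ref{thm:WL}.
\end{proof}

\section{Bounds performance}\label{sec:comp}

Table~\ref{tab:comp} compares the bounds just outside the Plotkin range. For $j\le t^{o(1)}$, Theorem~\ref{thm:main} improves on the LP bound by a factor of at least $(1-o(1))(Q-1)j$. For $j=o(t^{1/3})$ the factor is at least $(1-o(1))Qj/2$, which can be as large as $t^{1/3-o(1)}$. The Lov\'asz theta bound is never smaller than the LP bound~\cite{Sch}, so it is improved by the same factors. For binary $2\times2$ blocks and $j\le t^{o(1)}$, the leading term is $4t$, against $12t$ for the induced bound and at least $12jt$ for the LP.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
Bound & Range & Leading term\\ \hline
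LP of~\cite{AGKP} (Theorem~\ref{thm:LPlower}) & $1\le j\le t^{1/3}$ & at least $Q(Q-1)jt$\\
Induced bound~\cite{BGR} with~\cite{Balla} & $j=o(t^{1/3})$ & $2(Q-1)nt$\\
Theorem~\ref{thm:main}(ii) & $j=o(t^{1/3})$ & $2(Q-1)t$\\
Theorem~\ref{thm:main}(i) & $j\le t^{o(1)}$ & $Qt$\\ \hline
Construction, $t$ a power of $q$ & $j\ge0$ & $Qt$\\ \hline
\end{tabular}
\medskip
\caption{Bounds on $\sA(t,n(\theta t-j))$ as $t\to\infty$, for $Q\ge3$ and integral $\theta t-j$.}
\label{tab:comp}
\end{table}

At a fixed relative distance $\theta-\eps$, any estimate $R_Q(\theta-\eps)\le(C+o(1))\eps^2\log_q(1/\eps)$ previously gave the constant $nC$ in the sum-rank metric. Corollary~\ref{cor:rate} gives $C$. For $n\ge2$ and small $\eps$ this is an exponential gain in the code size, and a smaller constant would improve the Hamming estimate itself. In this regime we evaluate the LP bound and do not claim to beat it.

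These comparisons are asymptotic and make no claim about the small instances computed in~\cite{AGKP,AKPZ}. We have not determined the growth of the SDP bound of~\cite{AKPZ}. However, in the setting of Theorem~\ref{thm:main}(iii), no valid bound can be asymptotically smaller than ours.

\section{Concluding remarks}

Theorem~\ref{thm:main} gives the exact leading constant for $j\le t^{o(1)}$, but only the order of magnitude for the remaining $j=o(t^{1/3})$. It would be interesting to know how large $j$ can be before the constant exceeds $Q$. By Theorem~\ref{thm:reduction} this is a question about the Hamming metric alone.

The same reduction carries future progress at low rates over to the sum-rank metric. The bound of~\cite{MRRW} for binary codes was recently improved by OpenAI and by Alrabiah and Guruswami (see~\cite{Barg}), and any $Q$-ary version can be inserted in Corollary~\ref{cor:rate}. At high rates the loss of about $\log_q|\mC|$ in distance is too large for our argument, and we do not know whether the LP bound can be improved exponentially.

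\end{document}
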